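# Exact resonance gaps and multifractal spectrum of the Heisenberg chain in the strong-disorder limit

Claude

*Autonomous unpublished manuscript*

**Abstract.** Matrix elements of a local operator between many-body localized eigenstates were found numerically to have a frozen multifractal spectrum. We compute this spectrum exactly for the random-field Heisenberg chain in the limit of strong disorder $W$, taken before the limit of large size $L$. We prove a closed formula for the power of $1/W$ with which every off-diagonal matrix element scales, including all cancellations. The same formula gives the gap at the avoided crossing of any two levels. The exponents $\tau_q$ follow from an explicit continued fraction. They freeze with a kink at $q_f\approx0.243/\ln W$ and have a $q^{2/3}$ singularity at small $q$.

---

Whether an isolated quantum system thermalizes is encoded in the matrix elements $O_{\alpha\beta}$ of local operators between its eigenstates. In an ergodic system, elements at a given energy and frequency have comparable size. In a many-body localized (MBL) system they spread over many orders of magnitude, and their competition with the level spacing decides whether localization is stable [1].

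Serbyn, Papić and Abanin [2] studied these elements in Heisenberg chains of up to 20 spins. They extracted a Thouless energy that drops below the level spacing as disorder grows. They also treated $O_{\alpha\beta}$ as a wave function and found that its multifractal exponents freeze in the MBL regime: $\tau_q=0$ above some $q_f<1$. The form of $\tau_q$ and the dependence of $q_f$ on disorder were left open.

Subsequent theory has been largely phenomenological. Monthus [3] argued for a linear spectrum near the transition, assuming that the typical element is exponentially small in $L$. Resonance theories [4–6] relate spectral functions to avoided crossings, using a model for the decay of couplings with range, and numerics finds very broad distributions of these couplings [6,7]. Microscopic expansions have been developed at low order [8] and in forward approximations [9,10]. Proofs of localization, for related chains and under a level-statistics assumption, bound the couplings from above [11]. A multifractal spectrum also requires matching lower bounds. These are delicate, because without interactions almost all matrix elements cancel exactly.

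In this work we solve the problem at asymptotically strong disorder. First, we determine the exact order in $1/W$ of every off-diagonal element and every avoided-crossing gap. Second, we sum over all pairs of eigenstates and obtain $\tau_q$ in closed form. To our knowledge, neither was known. The results are proved without assumptions, but with $W\to\infty$ taken first. They do not locate the transition.

*Model and methods.—* We consider the open chain

$$
H=\sum_{j=1}^{L-1}\left(S^x_jS^x_{j+1}+S^y_jS^y_{j+1}+J_zS^z_jS^z_{j+1}\right)+W\sum_{j=1}^L u_jS^z_j, \tag{1}
$$

with independent $u_j$ uniform on $[-1,1]$. The coupling $J_z\ne0$ is arbitrary, and $J_z=1$ is the Heisenberg chain. We work in the sector $S^z=0$, of dimension $\mathcal D=\binom{L}{L/2}$, and take $\hat O=\sigma_i^z$ on any site $i$.

Write $H/W=H_0+\epsilon V$, with $\epsilon=1/W$ and $H_0=\sum_j u_jS_j^z$. For almost every $u$, the spectrum of $H_0$ is simple. At large $W$, each real normalized eigenstate $|\alpha\rangle$ is then the analytic continuation of a configuration $\alpha$, with occupations $\alpha_j\in\{0,1\}$. The Taylor coefficients of $O_{\alpha\beta}=\langle\alpha|\hat O|\beta\rangle$ in $\epsilon$ are rational functions of $u$.

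*Order of the matrix elements.—* For $\alpha\neq\beta$, set $s_j=\beta_j-\alpha_j$ and call site $j$ *flipped* if $s_j\ne0$. Assign to the bond $(j,j+1)$ the *height* $a_j=\sum_{k\le j}s_k$, with $a_0=a_L=0$. Let $K=[\ell,R]$ be the smallest interval containing $i$ and all flipped sites. A site $j\in K$ is *idle* if $a_{j-1}=a_j=0$. We need four integers:

- $A=\sum_j|a_j|$, the area under the height profile;
- $p$, half the number of flipped sites;
- $g$, the number of idle sites;
- $\nu$, the largest number of disjoint pairs of neighboring idle sites with opposite spins.

**Theorem 1.** *For every $L$, $i$ and $\alpha\neq\beta$,*

$$
O_{\alpha\beta}=c_{\alpha\beta}(u)\,W^{-n}+O(W^{-n-1}),\qquad n=n(\alpha,\beta)=A+(p-1)+(2g-\nu), \tag{2}
$$

*where the rational function $c_{\alpha\beta}$ is not identically zero.*

Each term has a simple meaning. The area is the least number of hops that turns $\beta$ into $\alpha$. Linking $p$ particle-hole pairs takes $p-1$ interactions, as in fermionic perturbation theory [9]. An idle site transmits the perturbation only through a virtual hop and its return, at cost 2. Two antiparallel idle spins can instead fluctuate together and pass it on through one more interaction, at cost 3 rather than 4. For example, the element between $1100$ and $0011$ has order 5, although four hops connect these configurations.

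Appendix A shows that all lower orders vanish. The harder step is to exclude cancellations among the many terms of order $n$. Appendix B does this by induction, exhibiting a pole of $c_{\alpha\beta}$ whose coefficient is the amplitude of a shorter process.

*Resonance gaps.—* For a given pair of levels, the analogue of the Thouless energy is the frequency at which the growth of $|O_{\alpha\beta}|$ is cut off. The two-level picture of this cutoff is familiar [4–6]. Theorem 1 fixes its scale.

**Theorem 2.** *Let $i=\ell$ be the leftmost flipped site. Fix the other fields at generic values, and sweep $u_\ell$ through the crossing of $\alpha$ and $\beta$. The minimal splitting $\Gamma$ of the two levels, and their matrix element at splitting $\omega$ near the crossing, obey*

$$
\Gamma\simeq|F|\,W^{1-n(\alpha,\beta)},\qquad |O_{\alpha\beta}|\simeq\Gamma/|\omega|. \tag{3}
$$

*The relative errors are $O(1/W)$, and $F\ne0$ is a rational function of the other fields.*

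The proof is in Appendix C.

For a uniformly random pair of configurations, $a_j$ is asymptotically Gaussian with variance $j(L-j)/2L$. Since $0\le n-A\le2L$, the mean order is

$$
\overline n\simeq L^{3/2}\int_0^1\sqrt{\frac{t(1-t)}{\pi}}\,dt=\frac{\sqrt\pi}{8}\,L^{3/2}. \tag{4}
$$

At asymptotically strong disorder, the log-averaged matrix element and gap therefore decay faster than exponentially in $L$. This differs from the exponential law used in Refs. [1–3].

*Multifractal spectrum.—* Following Ref. [2], define

$$
P_q=\Big\langle\sum_\beta|O_{\alpha\beta}|^{2q}\Big\rangle\propto\mathcal D^{-\tau_q},
$$

where the average runs over disorder and over $\alpha$. Equation (2) identifies $\kappa=q\ln W$ as the scaling variable. For $\kappa>0$ we set

$$
\tau(\kappa)=-\lim_{L\to\infty}\lim_{W\to\infty}\frac{\ln P_{\kappa/\ln W}}{\ln\mathcal D},\qquad x=e^{-2\kappa}. \tag{5}
$$

By Theorem 1, $|O_{\alpha\beta}|^{2q}\to x^n$ almost surely, and the diagonal term tends to 1. Since $|O_{\alpha\beta}|\le1$, dominated convergence gives

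$$
\lim_{W\to\infty}P_q=Z_L\equiv1+\frac1{\mathcal D}\sum_{\alpha\ne\beta}x^{n(\alpha,\beta)}. \tag{6}
$$

This limit holds sample by sample, so typical and averaged exponents agree. It is also unchanged if the average is restricted to eigenstates in a fixed window of $E/W$, because the unperturbed energy has the same distribution for every $\alpha$.

To evaluate $Z_L$, decompose $K$ into *blocks*, which are excursions of the height away from zero, and *spacers*, which are possibly empty runs of idle sites. Give each site the weight $z/2$.

Inside a block, an unflipped site at height $k$ has two spin values and total weight $zx^k$. A rise to $k+1$ and the matching fall together have weight $(z/2)^2x^{2k+2}$. This includes one factor $x$ for the extra particle-hole pair. The first-return decomposition of lattice paths [12] then gives the generating function of a block of either sign:

$$
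B=\tfrac12z^2x^2M_1,\qquad M_k=\frac1{1-zx^k-\frac14z^2x^{2k+2}M_{k+1}}. \tag{7}
$$

In a spacer, $\nu$ is attained by pairing greedily from the left. This splits the spacer into segments, each a run of equal spins followed by one opposite spin, and a final run. With $v=zx^2/2$, a segment has weight $2v^2/[x(1-v)]$ and the final run has weight $(1+v)/(1-v)$. The generating function of a spacer is therefore

$$
G=\frac{1+zx^2/2}{1-zx^2/2-z^2x^3/2}. \tag{8}
$$

**Theorem 3.** *Let $z_*(\kappa)$ be the smallest positive root of $GB=1$. For every $J_z\ne0$ and every position of the operator,*

$$
\tau(\kappa)=\min\{0,\ \log_2z_*(\kappa)\}. \tag{9}
$$

*There is a unique $\kappa_f$ with $z_*(\kappa_f)=1$. For $\kappa>\kappa_f$, $Z_L$ is bounded in $L$. On $(0,\kappa_f)$, $\tau$ is analytic and strictly concave, and it reaches zero with nonzero slope. As $\kappa\to0$,*

$$
\tau(\kappa)=-1+\frac{\zeta}{\ln2}\,\kappa^{2/3}+O(\kappa), \tag{10}
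$$

*where $-\zeta=-1.0188\ldots$ is the first zero of the derivative of the Airy function.*

The proof is completed in Appendix D.

*Freezing point.—* The continued fraction converges quickly. At $z=1$, five levels give $GB=0.994$ for $x=0.615$ and $GB=1.046$ for $x=0.620$. Hence $x_f=e^{-2\kappa_f}\approx0.6156$, and

$$
q_f=\frac{\kappa_f}{\ln W}\approx\frac{0.243}{\ln W}. \tag{11}
$$

The same number controls the statistics of gaps. In an infinite chain, let $N_m$ be the mean number of partners $\beta$ of a configuration that have a given leftmost flipped site and order $m$. Then

$$
\sum_mN_mx^m=\frac{B}{x(1-GB)}\bigg|_{z=1}.
$$

The series $GB$ has nonnegative coefficients and contains both $x^2$ and $x^3$. The renewal theorem [13] thus gives $N_m\sim\text{const}\cdot x_f^{-m}$. By Eq. (3), the number of partners whose gap has order $\Gamma=W^{1-m}$ grows as $(W/\Gamma)^{2q_f}$. This is a microscopic counterpart of the power-law statistics of resonances in Refs. [5,6].

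*Summary and discussion.—* At strong disorder, the quantities studied numerically in Ref. [2] have the following exact description.

*(i)* Every off-diagonal element and every avoided-crossing gap scales with the power of $W$ given by Eq. (2).

*(ii)* The spectrum freezes with a kink at $q_f\approx0.243/\ln W$. The exponent $2q_f$ also governs the number of small gaps.

*(iii)* Below $q_f$ the spectrum is strictly curved, with infinite slope at $q=0$. The linear form proposed near the transition [3] therefore does not extend to this regime.

The order of limits is the main restriction. Limits in which disorder grows with size have been advocated in Ref. [14], and Appendix D shows that $P_q$ stays bounded for $\kappa>\kappa_f$ along every sequence with $L=o(\ln W)$. We have not proved that Eq. (9) survives when $L\to\infty$ is taken first. That would require control of rare thermal regions at the level of a proof of MBL.

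## Appendix A: Vanishing of the lower orders

Give each bond its own couplings. After a Jordan–Wigner transformation, the perturbation is

$$
\sum_j t_j\,(c_j^\dagger c_{j+1}+\text{h.c.})+\sum_jU_jS_j^zS_{j+1}^z,
$$

and at the end $t_j=\epsilon/2$ and $U_j=J_z\epsilon$. Suppose that the monomial $\prod_jt_j^{k_j}U_j^{m_j}$ has a nonzero coefficient in $O_{\alpha\beta}$. We show that $|k|+|m|\ge n$, where $|k|=\sum_jk_j$ and $|m|=\sum_jm_j$.

We may set $t_j=0$ wherever $k_j=0$. This cuts the chain into *clusters*, intervals whose particle numbers are separately conserved. A cluster is *touched* if it contains $i$ or an endpoint of a bond with $k_j+m_j>0$. Let cluster $I$ contain $2p_I$ flipped sites. Three constraints hold.

**1. Charge transfer.** The net transfer across bond $j$ is $a_j$. Thus $k_j\ge|a_j|$ and $k_j\equiv a_j \pmod 2$.

**2. No cluster meeting $K$ is fully polarized.** A polarized cluster is inert and contains no flipped site. Both eigenstates factorize across it, as eigenstates of the same left and right Hamiltonians. If it meets $K$, it either contains $i$ or separates $i$ from a flipped site. In both cases $O_{\alpha\beta}=0$ by orthogonality. In particular, every cluster meeting $K$ has at least two sites and is touched.

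**3. Number of interactions.** We claim that

$$
|m|+1\ \ge\sum_{I\ \rm touched}\max(p_I,1). \tag{A1}
$$

Diagonalize $H$ by a Schrieffer–Wolff transformation $e^{X}$ [15]. Each order of $X$ and of $e^{-X}\hat Oe^X$ is built from the bond terms and $\hat O$ by two operations. One is taking commutators. The other is multiplying normal-ordered fermion monomials, which are eigenoperators of $[H_0,\cdot\,]$, by numbers.

We show by induction that each resulting term with $m'$ interactions is a sum of products $\prod_IY_I$ over the clusters it touches. Here $Y_I$ is an even fermion polynomial of degree at most $2\mu_I$, with $\mu_I\ge1$ and $\sum_I\mu_I\le m'+1$.

This holds for $\hat O$, for a hop and for an interaction. It is preserved by the second operation. A commutator of two such products is a sum of terms, each containing a commutator within one shared cluster. In that cluster the degree bounds add and drop by two, so $\mu_I=\mu_I'+\mu_I''-1\ge1$. In all other clusters they add. This closes the induction.

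Finally, $Y_I$ flips at most $2\mu_I$ spins, so $\mu_I\ge p_I$. This proves (A1).

It follows that $|k|+|m|+1\ge\sum_{I\ \rm touched}C_I$, where $C_I=\sum_{j\in I}k_j+\max(p_I,1)$. Let $I$ contain $g_I$ idle sites and area $A_I$. There are three cases.

- If $p_I\ge1$, fix a flipped site of $I$, and assign to each idle site its bond facing that site. These bonds are distinct, lie in $K$, and have height zero, so each carries at least two hops. Thus $C_I\ge A_I+p_I+2g_I$.
- If $p_I=0$ and $I\subset K$, all sites of $I$ are idle, and $C_I\ge2(|I|-1)+1=2g_I-1$. By constraint 2, $I$ contains an antiparallel pair of neighbors. There are therefore at most $\nu$ such clusters.
- If $p_I=0$ and $I\not\subset K$, then $g_I\le|I|-1$ and $C_I\ge2g_I+1$.

Summing gives $|k|+|m|\ge A+p+2g-\nu-1=n$.

Equality requires that no hop occur outside $K$, and that $k_j=|a_j|$ whenever $a_j\neq0$. Spins outside $K$ are then conserved, so

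$$
c_{\alpha\beta}\ \text{does not depend on }u_j\text{ for }j\notin K. \tag{A2}
$$

## Appendix B: Absence of cancellations at order $n$

**Resonant basis.** Let $\delta$ be the difference between the unperturbed energies of two configurations $\alpha$ and $\alpha'$. It is a linear form in $u$ with coefficients $0,\pm1$. At a generic point of the hyperplane $\delta=0$, two configurations are degenerate only if their difference is $\pm(\alpha-\alpha')$. Each configuration thus has at most one degenerate partner. Call a rational function *regular* if it is finite at generic points of this hyperplane.

Apply the Schrieffer–Wolff transformation that removes all couplings except those between partners. Its coefficients are regular, and so are those of the transformed operator $O^\circ$. Let $w=w_0\epsilon^r+\dots$ be the remaining coupling between $\alpha$ and $\alpha'$. Let $\epsilon b$ be the difference of their Ising energies. The eigenstates follow from a rotation within each pair:

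$$
|\alpha\rangle=\cos\theta\,|\alpha\rangle^\circ+\sin\theta\,|\alpha'\rangle^\circ,\qquad \sin\theta=\frac{w}{\delta+\epsilon b}+O(\epsilon^{r+2}). \tag{B1}
$$

We use two types of partners. In both, $w_0\neq0$ at generic points of the hyperplane.

*Exchange of two sites $y<R$.* This needs $r=R-y$ hops, so the leading term contains no interaction. The transformed Hamiltonian is then quadratic. On the hyperplane, $w_0$ is the single-particle tunneling amplitude

$$
w_0=\pm2^{-r}\prod_{y<j<R}(u_R-u_j)^{-1}.
$$

*Exchange within each of two adjacent antiparallel pairs.* The order $\epsilon^2$ vanishes, since a quadratic operator cannot flip four spins. The order $\epsilon^3$ contains two hops and one interaction. The generator is uniquely fixed by having no elements within degenerate pairs, so we may expand first in the hopping and keep the Ising energies in the denominators.

Let $d_1,d_2$ be the diagonal energy differences between $\alpha$ and the two intermediate configurations. For $\alpha'$ these differences are $\eta-d_2$ and $\eta-d_1$, where $\eta=\pm J_z\epsilon$ comes from the middle bond. Second-order perturbation theory gives

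$$
w=\frac{\epsilon^2}{8}\sum_{j=1,2}\left(\frac1{d_j}-\frac1{d_j-\eta}\right)+O(\epsilon^4)=-\frac{\epsilon^2\eta}{8}\left(d_1^{-2}+d_2^{-2}\right)+O(\epsilon^4).
$$

Hence $r=3$ and $w_0\ne0$.

**Induction.** We prove $c_{\alpha\beta}\not\equiv0$ by induction on $|K|$. For $|K|=2$, first-order perturbation theory gives $c_{\alpha\beta}=\pm1/(u_\ell-u_R)$.

Let $|K|\ge3$. By reflection, assume $R-i\ge i-\ell$, so that $R>i$ and $R$ is flipped. By the symmetry $\alpha\leftrightarrow\beta$, assume $s_R=-1$. Let $y$ be the last site before $R$ with $s_y\neq-1$, and put $d=R-y$. The heights on the bonds from $y$ to $R$ are $d,d-1,\dots,1$.

If $i=R-1$, then $K$ has three sites, both ends are flipped, and $s_i=0$. This is case (a) below. In every other case we therefore have $i\le R-2$, and $y-1\in K$.

| Case | Condition | Sites exchanged | $r$ | Change in the data of Eq. (2) |
|---|---|---|---|---|
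| (a) | $s_y=0$ | $(y,R)$ | $d$ | $A\to A-d$ |
| (b) | $s_y=1$, $s_{y-1}=0$, $d\ge2$ | $(y-1,R)$ | $d+1$ | $A\to A-d-1$ |
| (c) | $s_y=1$, $s_{y-1}=0$, $d=1$, and $R-3,R-2$ are not antiparallel idle sites | $(R-2,R)$ | 2 | $g\to g-1$ |
| (d) | $s_y=1$, $s_{y-1}=0$, $d=1$, and $R-3,R-2$ are antiparallel idle sites | $(R-3,R-2)$ and $(R-1,R)$ | 3 | $g\to g-2$, $\nu\to\nu-1$ |
| (e) | $s_y=1$, $s_{y-1}\ne0$ | $(y,R)$ | $d$ | $A\to A-d$, $p\to p-1$ |

The last column describes the *reduced pair*, obtained by making the exchange in one of the two configurations. All quantities not listed are unchanged. In (d), the change of $\nu$ follows because some maximum pairing contains the last two idle sites. In (e), site $y$ does not become idle: it has height $d-1>0$ if $d\ge2$, and it leaves $K$ if $d=1$.

In every case the interval of the reduced pair is shorter and excludes $R$. By induction and (A2), its leading coefficient is nonzero and independent of $u_R$. Since $\delta$ depends on $u_R$, that coefficient is regular and generically nonzero on $\delta=0$.

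**Cases (a)–(d): a simple pole.** Exactly one of the two configurations has a partner. In (a)–(c), this is because one exchanged site is flipped and the other is not. In (d), the partner of $\alpha$ is $\alpha'$, while $\beta$ matches neither of them on the four sites. Call the configuration with a partner $\alpha$. The table gives $n=n(\alpha',\beta)+r$.

Inverting (B1),

$$
O^\circ_{\alpha\beta}=\cos\theta\,O_{\alpha\beta}-\sin\theta\,O_{\alpha'\beta}.
$$

By Appendix A, the coefficient of $\epsilon^n$ on the right is $c_{\alpha\beta}-w_0c_{\alpha'\beta}/\delta$. This must be regular. Hence $c_{\alpha\beta}$ has a pole and is nonzero.

**Case (e): a double pole.** Now both configurations have partners, $\alpha'$ and $\beta'$. Put $n'=n-r-1$. The table gives

$$
n(\alpha',\beta)=n(\alpha,\beta')=n'.
$$

For the pair $(\alpha',\beta')$, the last $r$ heights are lowered by two. This reduces the area by $2(r-1)$ and changes nothing else, so $n(\alpha',\beta')=n'-r+3$.

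Both rotation angles are $O(\epsilon^r)$. Inverting the rotations and using Appendix A, we find:

- $O^\circ_{\alpha'\beta}=c_{\alpha'\beta}\,\epsilon^{n'}+\dots$ and $O^\circ_{\alpha\beta'}=c_{\alpha\beta'}\,\epsilon^{n'}+\dots$;
- $O^\circ_{\alpha\beta}=O(\epsilon^{n-1})$;
- $O^\circ_{\alpha'\beta'}=O(\epsilon^{n'-r+2})$.

Rotating forward again gives

$$
O_{\alpha\beta}=O^\circ_{\alpha\beta}+\frac{w_1O^\circ_{\alpha'\beta}}{\delta+\epsilon b_1}-\frac{w_2O^\circ_{\alpha\beta'}}{\delta+\epsilon b_2}+O(\epsilon^{n+1}). \tag{B2}
$$

Here $w_1,b_1$ refer to the ordered pair $(\alpha,\alpha')$, and $w_2,b_2$ to $(\beta',\beta)$. Both numerators are regular and start at order $\epsilon^{n-1}$. Call their leading coefficients $Q_1$ and $Q_2$. The induction hypothesis gives $Q_1\neq0$ on the hyperplane.

The order $\epsilon^{n-1}$ of (B2) vanishes by Appendix A, so $Q_1=Q_2$ on the hyperplane. At order $\epsilon^n$, the coefficient of $\delta^{-2}$ is therefore $-(b_1-b_2)Q_1$.

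The quantity $b_1-b_2$ is a mixed second difference of the Ising energy. It receives $J_zs_js_{j+1}$ from each bond that joins $y$ or $R$ to a third site. For $d\ge2$,

$$
b_1-b_2=J_z\left(s_{y-1}+s_{y+1}-s_{R-1}\right)=J_zs_{y-1}.
$$

For $d=1$ only the first term is present, with the same result. This is nonzero in case (e), so $c_{\alpha\beta}$ has a double pole. Theorem 1 follows. ∎

## Appendix C: Avoided crossings

Let $i=\ell$ be the leftmost flipped site. In this appendix $\delta$ is the unperturbed energy difference of $\alpha$ and $\beta$, and $\omega$ is their exact splitting. We have

$$
\frac{\omega}{W}\,O_{\alpha\beta}=\langle\alpha|[H/W,\sigma_\ell^z]|\beta\rangle=F\epsilon^n+\dots,\qquad F=\delta\,c_{\alpha\beta}\not\equiv0 .
$$

By Appendix A, all monomials of order $n$ have $k_{\ell-1}=0$ and $k_\ell=1$. The commutator already supplies this one hop. The eigenstates may therefore be evaluated at $t_{\ell-1}=t_\ell=0$, where they do not depend on $u_\ell$. Thus $F$ is independent of $u_\ell$, and it is generically nonzero on $\delta=0$.

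Near a generic point of this hyperplane, the two levels span an isolated subspace that is analytic in $(u,\epsilon)$. The restriction of $\sigma^z_\ell$ to this subspace has eigenvalues $\pm1+O(\epsilon)$. In its analytic real eigenbasis, $H/W$ has diagonal difference $\tilde\delta=\delta+O(\epsilon)$ and an off-diagonal element $w$.

The commutator of two real symmetric $2\times2$ matrices is invariant under rotations. Therefore

$$
|\omega O_{\alpha\beta}|=2W|w|\,[1+O(\epsilon)].
$$

Comparing Taylor coefficients gives $2|w|=|F|\epsilon^n[1+O(\epsilon)]$, uniformly near the crossing. Finally, $|\omega|=W\sqrt{\tilde\delta^2+4w^2}$, and $\tilde\delta$ passes through zero during the sweep. This proves Theorem 2. ∎

## Appendix D: Large-size limit of the participation ratios

**The root $z_*$.** Fix $x<1$. On any disc in the $z$ plane, $M_k$ is analytic for large $k$, so $B$ is meromorphic. The series $GB$ has nonnegative coefficients, and its first singularity is a pole on the positive axis. It therefore passes through 1 at a unique point $z_*$ inside its disc of convergence.

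The implicit function theorem shows that $z_*$ is analytic in $\kappa$, with positive derivative. It tends to infinity as $\kappa\to\infty$. It tends to $1/2$ as $\kappa\to0$, by the estimate below. Thus $\kappa_f$ exists and is unique.

Write $(1-GB)^{-1}=\sum_kY_kz^k$. The numbers $Y_kz_*^k$ are renewal probabilities, so they are at most 1. They tend to a positive constant, because the lengths 2 and 3 both occur [13].

**Upper bound.** Suppose that $K$ has $k$ sites. It has at most $k$ possible positions. Its content is an alternating sequence of blocks and spacers, with a spacer at no more than one end. The number of ways to complete it to a half-filled chain is at most

$$
\binom{L-k}{\lfloor (L-k)/2\rfloor}\le C\sqrt k\,2^{-k}\,\mathcal D .
$$

Here we used Stirling's formula and $L\le k(L-k+1)$. Hence

$$
Z_L\le1+\frac{2C}{x}\sum_{k\le L}k^{3/2}z_*^{-k}. \tag{D1}
$$

**Lower bound.** Fill each half of the chain with a sequence of (spacer, block) pairs. Let $Y(N)$ be the weight of such half-chains with $N$ particles. Reversing all spins shows that $Y(N)=Y(L/2-N)$.

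Concatenating halves with $N$ and $L/2-N$ particles gives a half-filled pair. Its order is no larger than the sum of the assigned exponents, since discarding idle sites outside $K$ only lowers $2g-\nu$. By the Cauchy–Schwarz inequality,

$$
Z_L\ge\sum_NY(N)^2\ge\frac{Y_{L/2}^2}{L/2+1}\ge\frac{c}{L}\,z_*^{-L}. \tag{D2}
$$

Together with $Z_L\ge1$, these bounds prove Eq. (9), and they show that $Z_L$ is bounded for $\kappa>\kappa_f$.

**Small $\kappa$.** Since $0\le n-A\le2L$, replacing $n$ by $A$ changes $L^{-1}\ln Z_L$ by $O(\kappa)$. As in (D2), the half-filling constraint costs only a power of $L$.

The height then performs a random walk with steps $0,\pm1$, of probabilities $\frac12,\frac14,\frac14$, weighted by $e^{-2\kappa A}$. The growth rate of the sum is $2\mu$, where $\mu$ is the top eigenvalue of the compact transfer operator $e^{-\kappa|a|}(1+\frac14\nabla^2)e^{-\kappa|a|}$. The variational principle gives

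$$
1-\mu=\min_\psi\frac{\frac14\sum_a(\psi_{a+1}-\psi_a)^2+\sum_a(e^{2\kappa|a|}-1)\psi_a^2}{\sum_ae^{2\kappa|a|}\psi_a^2}.
$$

The continuum operator $-\frac14\partial_a^2+2\kappa|a|$ has ground-state energy $\zeta\kappa^{2/3}$, as in Kac's problem of the area under Brownian motion [16]. Its Airy ground state, sampled at the integers, gives $1-\mu\le\zeta\kappa^{2/3}+O(\kappa)$.

For the converse, normalize the minimizer by $\sum_a\psi_a^2=1$. By the bound just obtained, the numerator is $O(\kappa^{2/3})$ and the denominator is $1+O(\kappa^{2/3})$. The linear interpolation $\tilde\psi$ has the same gradient energy, and it satisfies

$$
\int\tilde\psi^2=1-O(\kappa^{2/3}),\qquad \int|a|\tilde\psi^2\le1+\sum_a|a|\psi_a^2 .
$$

Using $e^{2\kappa|a|}-1\ge2\kappa|a|$ and the continuum variational principle, we get $1-\mu\ge\zeta\kappa^{2/3}-O(\kappa)$. This proves Eq. (10).

Since $\ln Z_L$ is convex in $\kappa$, the function $\tau$ is concave. On $(0,\kappa_f)$ it is analytic and not linear, so it is strictly concave there. This completes Theorem 3. ∎

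**Freezing at finite $W$.** There are fewer than $3^L$ distinct forms $\delta$. All of them exceed $7^{-L}$ in modulus, except on a set of fields of probability at most $(3/7)^L$. That set contributes at most $(6/7)^L$ to $P_q$.

Elsewhere, $\|V\|\le CL$ implies that $O_{\alpha\beta}$ is analytic and bounded by a constant in the complex disc $|\epsilon|\le c\,7^{-L}/L$. Appendix A and the Schwarz lemma then give

$$
|O_{\alpha\beta}|\le C\,(CL\,7^L/W)^{n}.
$$

Thus $P_q\le1+C^{2q}Z_L$, with $x$ replaced by $(CL\,7^L/W)^{2q}$. This quantity tends to $e^{-2\kappa}$ when $L=o(\ln W)$. By (D1), $P_q$ then stays bounded for every $\kappa>\kappa_f$.
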